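# A Maslov-index refinement of the lower bound for real self-dual spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu bounded the number of real self-dual $N$-dimensional spaces of polynomials with prescribed ramification from below by the absolute value of a signature $q$. For even $N$, and for $N=3,5$, we split $q=\sum q_m$ according to a Maslov index, compute $\sum q_mt^m$ in closed form, and improve the bound $|\sum q_m|$ to $\sum|q_m|$. Strict improvement occurs for each such $N$. In one infinite family Lu's bound is $0$, while the new bound grows exponentially and is the exact minimum. For every $N$ we also determine the exact minimum in two general classes of problems.

## 1. Results

### The problem and the known bounds

Let $\mathfrak g=\mathfrak{so}_{2r+1}$ if $N=2r$, and $\mathfrak g=\mathfrak{sp}_{2r}$ if $N=2r+1$. To a dominant integral weight $\lambda$ attach the partition $\xi(\lambda)$ with $\xi_N=0$ and $\xi_i-\xi_{i+1}=\langle\lambda,\alpha^\vee_{\min(i,N-i)}\rangle$. Mark distinct points $z_s\in\mathbb P^1$ with weights $\lambda^s$ such that $\sum|\xi(\lambda^s)|=N(d-N)$.

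A *solution* is an $N$-dimensional space $X$ of polynomials of degree less than $d$ such that:

- $X$ is self-dual: the Wronskians of $N-1$ elements of $X$ form the space $\psi X$ for some polynomial $\psi$;
- the vanishing orders of $X$ at $z_s$ are $\xi_i(\lambda^s)+N-i$, where the order of $f$ at $\infty$ is $d-1-\deg f$.

Assume that the weighted configuration is invariant under complex conjugation. Let $R$ be the number of real solutions, counted with multiplicity. Base points, which are allowed in [L], divide out and do not affect $R$.

Write $\chi_\lambda(u)$, $u=(u_1,\dots,u_r)$, for the character of the irreducible module $V_\lambda$. Let $\mu^1,\dots,\mu^n$ be the weights at the points of $\mathbb{RP}^1$, and put
$$Z=\prod_{\operatorname{Im}z_s>0}\chi_{\lambda^s}(u_1^2,\dots,u_r^2).$$
Lu's theorem [L, Theorem 7.2 and Corollary 7.4] states that
$$R\ge|q|,\qquad q=\text{the coefficient of }\chi_0\text{ in }Z\chi_{\mu^1}\cdots\chi_{\mu^n}.\tag{1}$$

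To my knowledge this is the best general bound known. The method and the case $N=2$ are due to Mukhin and Tarasov [MT]. Levinson and Purbhoo [LP] gave a topological approach to the bound of [MT] and proved tightness in several cases. The degree bounds of [EG, SS] require all but at most two conditions to be single boxes, and the congruence of [HSZ] by itself guarantees at most two real solutions. Mukhin and Tarasov noted that all available data for $N=2$ matched their bound. They also expressed the hope that their general bound could be improved by modifying the Hermitian form.

### The new bound

Let $N=2r$ and $\varpi=(\frac12,\dots,\frac12)$. A dominant weight is either a partition $\kappa$ with at most $r$ parts or a *spinor weight* $\kappa+\varpi$. We write $|\lambda|=\sum\lambda_i$.

Let $\mathrm{sp}_\kappa(u)$ be the irreducible characters of $USp(2r)$, and let $\int$ be the normalized Haar integral on that group. Thus $\int f$ is the coefficient of $\mathrm{sp}_0$ in $f$. Define
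$$P_\mu(t)=\sum_{\kappa:\ \mu-\kappa\in\{0,1\}^r}t^{|\mu|-|\kappa|}\,\mathrm{sp}_\kappa,\qquad E=\prod_{i=1}^r(u_i+u_i^{-1}+t+t^{-1}),$$
where $\mu$ and $\kappa$ are partitions. We expand $E^{-1}$ as
$$E^{-1}=t^r\sum_{j\ge0}(-t)^j\,\mathrm{sp}_{(j)}.\tag{2}$$

After a real Möbius transformation, assume that $\infty$ is unmarked, and list $\mu^1,\dots,\mu^n$ from left to right. Since $d$ is an integer, the list contains an even number $2k$ of spinor weights. Put $\sigma_j=(-1)^{\#\{i<j:\ \mu^i\text{ is spinor}\}}$ and
$$F_j=\begin{cases}P_{\mu^j}(t^{\sigma_j})&\text{if }\mu^j\text{ is a partition},\\ \mathrm{sp}_{\mu^j-\varpi}&\text{if }\mu^j\text{ is spinor}.\end{cases}$$

A real solution $X$ carries a symplectic form and a loop of Lagrangian subspaces (Section 3). Let $m(X)$ be the Maslov index of this loop. For $N=2$ it is the topological degree of the associated rational map $\mathbb{RP}^1\to\mathbb{RP}^1$.

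**Theorem A.** *Let $N=2r$, and define the Laurent polynomial*
$$Q(t)=\sum_m q_mt^m=\int Z\,F_1\cdots F_n\,E^{k-1}.$$
*Then $Q(1)=q$. For each $m$, at least $|q_m|$ real solutions, counted with multiplicity, have Maslov index $m$. Hence*
$$R\ \ge\ \|Q\|:=\sum_m|q_m|\ \ge\ |q|.$$

Let $R_{\min}$ be the minimum of $R$ over all positions of the points. Here the weights of the conjugate pairs and the cyclically ordered real weights are fixed.

**Theorem B.**

(a) *For every $N\ge2$, we have $R_{\min}=|q|$ if at most two marked points are real, or if the weight at some real point has all Dynkin labels odd.*

(b) *For even $N$, we have $R_{\min}=\|Q\|$ if there are exactly three real points, carrying a rectangular partition, $\varpi$, and any spinor weight. The conjugate pairs are arbitrary.*

For $N=2$, part (a) includes all problems with simple critical points.

Put $\beta(n,j)=\frac{j+1}{n+1}\binom{n+1}{(n-j)/2}$, with $\beta(n,j)=0$ when $n-j$ is odd or negative.

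**Corollary C.**

1. *Let $N=2r\ge4$. Take one pair of weight $\varpi$ and real weights $(1^r),\varpi,\varpi$. Then $|q|\le1$, but $R_{\min}=\|Q\|=\lfloor r/2\rfloor+1$.*
2. *Let $N=4$ and $a\ge2$. Take $c=a^2-2$ pairs of weight $\varpi$ and real weights $(a-1,a-1),\varpi,\varpi$. Then $q=0$, but*
$$R_{\min}=\|Q\|=2\beta(c,a)\beta(c+1,a-1)\asymp 4^c/c^2.$$
*The first values are $4$, $784$ and $4008004$.*
3. *Consider rational functions of degree $14$ whose Wronskian has four given real double roots and two given conjugate pairs of roots, of multiplicities $4$ and $5$. Then $q=0$, but $R\ge4$. So the Mukhin–Tarasov bound is not sharp for $N=2$.*

The cases $N=3,5$ are equivalent to $N=2,4$ (Section 2), so these results cover them too. For odd $N\ge7$ we prove only Theorem B(a) and do not increase the bound (1). We do not claim that $\|Q\|$ is always attained.

Refining a real count by an index is in the spirit of Mikhalkin [M]. Our degenerations are of the kind used in [R, HKRW, LP].

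## 2. The Gaudin model and degenerations

From now on $\infty$ is always marked, possibly with weight $0$. A point of weight $0$ imposes no condition. Let $\nu$ be the weight at $\infty$. With products over the finite marked points, put
$$M=\operatorname{Hom}_{\mathfrak g}\Big(V_\nu,\bigotimes V_{\lambda^s}\Big),\qquad W=\prod(x-z_s)^{\xi_1(\lambda^s)}.$$

Let $D_X$ be the monic differential operator of order $N$ with kernel $W^{-1/2}X$. If $W$ and $D_X$ converge near a regular point, with $d$ fixed, then $X$ converges in the Grassmannian. This follows from continuous dependence of solutions on the coefficients.

We use three known facts.

**(G1)** There are commuting $\operatorname{End}(M)$-valued rational functions $B_1(x),\dots,B_N(x)$ such that $X\mapsto D_X$ is a bijection from the solutions to the joint eigenvalues of $\partial^N+\sum B_i\partial^{N-i}$. Each $B_i$ is a fixed noncommutative polynomial in the currents $\sum_s g^{(s)}/(x-z_s)$, $g\in\mathfrak g$, and their derivatives. It is homogeneous of degree $i$ when a $j$-th derivative has degree $j+1$. See [LMV], [L, §5] and [R, §2].

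**(G2)** The joint spectrum is simple when all $z_s$ are real, and hence for Zariski-generic $z$ [R].

**(G3)** For the positive definite Shapovalov form $(\cdot|\cdot)$, we have $B_i(x;z)^*=B_i(\bar x;\bar z)$ [L, Proposition 6.1].

For $N=2$ see [MTV, MT]. The case $N=3$ is equivalent to $N=2$ by taking symmetric squares [L, §7.2].

The multiplicity of $X$ is the number of solutions tending to $X$ from a generic nearby configuration. By (G2) it equals the dimension of the generalized eigenspace $M_X$.

A *cluster* $C$ is a finite, conjugation-invariant, weighted subset of $\mathbb C$. Write $(C;\nu)$ for the corresponding problem. Let $\tau$ exchange the tensor factors at conjugate points. For real $x$, (G3) makes $B_i(x)$ self-adjoint for the nondegenerate Hermitian form
$$\langle v,v'\rangle=(\tau v|v').$$
Thus $M_X\perp M_Y$ unless $Y=\bar X$, and the form is nondegenerate on $M_X$ exactly when $X$ is real. This criterion involves only the Gaudin algebra and the form. The isomorphism $\mathfrak{sp}_4\cong\mathfrak{so}_5$ therefore identifies the real counts for $N=5$ and $N=4$.

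For real $X$, let $w(X)$ be the signature of the form on $M_X$. Then $|w(X)|\le\dim M_X$. The trace computation of [MT, L] gives
$$\sum_{X\text{ real}}w(X)=\operatorname{tr}_M\tau=\text{the coefficient of }\chi_\nu\text{ in }Z\prod_{z_s\in\mathbb R}\chi_{\lambda^s}.\tag{3}$$

For $N=2r$ we have $\xi_1(\lambda)=2\lambda_1$ and $d=N+\sum\lambda_1^s$, the sum including $\infty$. The vanishing orders at a point of weight $\lambda$ are
$$\lambda_1+\tfrac{N-1}{2}\pm\big(\lambda_i+r-i+\tfrac12\big),\qquad 1\le i\le r.\tag{4}$$

Now let $C$ be a cluster, and let $C'_\mu$ be a cluster containing $0$ with a variable weight $\mu$. For small $\varepsilon>0$, form $C_\varepsilon$ by replacing that point with $\varepsilon C$.

**Lemma 1.** *Suppose that $(C;\mu)$ and $(C'_\mu;\nu)$ have simple spectrum whenever $M(C;\mu)\ne0$. Then, for small $\varepsilon$, so does $(C_\varepsilon;\nu)$. Its solutions $X_\varepsilon$ are indexed by triples $(\mu,X,X')$, where $X$ solves $(C;\mu)$ and $X'$ solves $(C'_\mu;\nu)$. Moreover:*

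(a) *$X_\varepsilon$ is real exactly when $X$ and $X'$ are real, and then $w(X_\varepsilon)=w(X)w(X')$.*

(b) *Let $N$ be even and $b=\sum_{C}\lambda_1^s-\mu_1$. Then $X_\varepsilon\to x^bX'$, and $\{f(\varepsilon x):f\in X_\varepsilon\}\to X$. The vanishing orders of $x^bX'$ at $0$ are the degrees of the elements of $X$.*

*Proof.* The decomposition
$$M(C_\varepsilon;\nu)=\bigoplus_\mu M(C;\mu)\otimes M(C'_\mu;\nu)$$
respects both Hermitian forms. By (G1), $B_i(x)$ tends to the corresponding operator of $C'_\mu$, and $\varepsilon^iB_i(\varepsilon x)$ tends to that of $C$. The two limiting families together have simple spectrum, because the exponents of $D_X$ at $\infty$ determine $\mu$.

Choose a real linear combination $H_\varepsilon$ of finitely many of these operators, at real values of $x$, whose limit has distinct eigenvalues. Its eigenlines converge to the product eigenlines. Since $H_\varepsilon$ is self-adjoint, its spectrum is invariant under conjugation. So a simple real eigenvalue stays real, and a nonreal one stays nonreal. An eigenline is nonisotropic exactly when its eigenvalue is real. This gives the indexing and (a).

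Convergence of the eigenlines gives $D_{X_\varepsilon}\to D_{X'}$, and convergence to $D_X$ after rescaling. Also $W_\varepsilon\to x^{2b}W'$, while suitable constant multiples of $W_\varepsilon(\varepsilon x)$ tend to the polynomial $W$ of $C$. This proves the limits in (b). The last assertion follows from (4). ∎

## 3. The Maslov index

In Sections 3 and 4, $N=2r$.

### The symplectic form

The Wronskian of a solution $X$ is a constant multiple of $W^r$, so $Y=W^{-1/2}X$ has constant Wronskian. Hence neither $D_X$ nor its formal adjoint $D_X^*$ has a term of order $N-1$.

The kernel of $D_X^*$ is spanned by the Wronskians of $N-1$ elements of $Y$. By self-duality it equals $\phi Y$ for a function $\phi$. Its Wronskian is constant, so $\phi$ is constant and $D_X^*=D_X$.

Lagrange's identity now gives a symplectic form on $X$:
$$\omega(f,g)=\frac1{W(x)}\sum_{a+b\le N-1}c_{ab}(x)f^{(a)}(x)g^{(b)}(x).\tag{5}$$
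The right side does not depend on the unmarked point $x$. The $c_{ab}$ are universal real differential polynomials in $W'/W$ and the coefficients of $D_X$, and $c_{ab}=\pm1$ for $a+b=N-1$. We normalize $c_{r,r-1}=-1$. The form depends continuously on $(z,X)$ and is real when $X$ is real.

### The Lagrangian loop

For $x\in\mathbb P^1$, let $\Lambda(x)\subset X$ be the $r$-plane with the $r$ highest vanishing orders at $x$.

Regard the Wronskian of an $r$-plane $L\subset X$ as a binary form of degree $r(d-r)$. By (4), it vanishes at $z_s$ to order at least $r\lambda_1^s-|\lambda^s|$. Removing these forced zeros leaves a nonzero form $p_L$ with
$$\deg p_L=r^2+\sum_s|\lambda^s|,\tag{6}$$
the sum including $\infty$.

We have $p_L(x)\ne0$ exactly when $L$ has the $r$ lowest orders at $x$, that is, when $L\cap\Lambda(x)=0$. So these forms give Plücker coordinates of $\Lambda(x)$ without common zeros. Consequently $\Lambda$ is a morphism on all of $\mathbb P^1$, and it is continuous in $(z,X,x)$.

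By (5), $\Lambda(x)$ is Lagrangian at unmarked points, and hence everywhere. If $f_x\in\Lambda(x)$ is a smooth family, (5) also gives
$$\omega(f_x,\partial_xf_x)=f_x^{(r)}(x)^2/W(x).\tag{7}$$

Let $X$ be real. Choose a *sign function* $\sigma(x)=\pm\operatorname{sign}W(x)$, and use the form $\pm\omega$ with the same choice of sign. On $\mathbb{RP}^1$, the function $\sigma$ changes sign exactly at the spinor points. Define $m(X)$ to be the Maslov index of the loop $\Lambda|_{\mathbb{RP}^1}$, oriented by increasing $x$. In Theorem A we take $\sigma=1$ near $\infty$.

We recall the standard properties of this index [RS]. A path with endpoints transverse to a Lagrangian $L$ has an integer index relative to $L$. The index is additive. It is unchanged when the path, $L$ and the form are deformed with the endpoints kept transverse. For a loop it is independent of $L$.

A *crossing* is a point $x$ with $\Lambda(x)\cap L\ne0$. Near an isolated crossing, write $\Lambda(y)$ as the graph over $L$ of a quadratic form $A_y$, using a Lagrangian complement to both $L$ and $\Lambda(x)$. The crossing contributes
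$$j_x=\tfrac12(\operatorname{sig}A_{x+}-\operatorname{sig}A_{x-}).$$

By (7), $dA_y/dy$ is semidefinite of sign $\sigma(y)$. Also $\det A_y$ equals $p_L(y)$ up to a nonvanishing factor. Therefore
$$|j_x|\le\dim\ker A_x\le\operatorname{ord}_xp_L.\tag{8}$$

For $x\in\mathbb{RP}^1$, put $\delta_x=\frac r2\big(\sigma(x-)+\sigma(x+)\big)$. Define
$$h(X)=m(X)-\delta_\infty.$$

**Lemma 2.** *Let $X$ be a real solution.*

(a) *For every marked point $z_s\in\mathbb{RP}^1$,*
$$|m(X)-\delta_{z_s}|\le\sum_{s'\ne s}|\lambda^{s'}|-|\lambda^s|.$$

(b) *For large $K$, $h(X)$ is the index of $\Lambda|_{[-K,K]}$ relative to $\Lambda(\infty)$.*

(c) *If $\sigma$ is constant, then $\sigma h(X)\ge0$.*

*Proof.* Take $L=\Lambda(z_s)$. Then $A_{z_s}=0$, and $A_y$ is nondegenerate on a punctured neighbourhood of $z_s$. By monotonicity it is definite there, of sign $\sigma(z_s+)$ on the right and $-\sigma(z_s-)$ on the left. So $j_{z_s}=\delta_{z_s}$. For $z_s=\infty$ this is (b).

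By (4), $\operatorname{ord}_{z_s}p_L=2|\lambda^s|+r^2$. Subtracting this from (6) and applying (8) at the other crossings gives (a).

If $\sigma$ is constant, monotonicity gives $\sigma j_x\ge0$ at every crossing. With (b), this proves (c). ∎

**Lemma 3.** *In Lemma 1, let $X$ and $X'$ be real, with the sign functions obtained as limits of that of $X_\varepsilon$. Then, for small $\varepsilon$,*
$$h(X_\varepsilon)=h(X)+h(X').$$

*Proof.* Identify $X'$ with $x^bX'$. By (5), the symplectic forms on $X_\varepsilon$ converge to that on $X'$. After rescaling, positive multiples of them converge to that on $X$.

The Plücker description shows that $\Lambda_\varepsilon\to\Lambda_{X'}$ uniformly on compact subsets of $\mathbb P^1\setminus\{0\}$. Likewise, the rescaled curves converge to $\Lambda_X$ uniformly on compact subsets of $\mathbb C$.

Choose a real Lagrangian $L\subset x^bX'$ transverse to $\Lambda_{X'}(0)$, and real Lagrangians $L_\varepsilon\subset X_\varepsilon$ tending to $L$. Let $n_1<\dots<n_N$ be the common orders and degrees in Lemma 1(b). Put
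$$\ell=n_1+\dots+n_r-\tbinom r2.$$
Then $\operatorname{Wr}(L)$ vanishes at $0$ to order exactly $\ell$. Fix $\eta>0$ so that it has no other zero in $|x|\le\eta$. For small $\varepsilon$, $\operatorname{Wr}(L_\varepsilon)$ has exactly $\ell$ zeros in this disc.

It follows that any limit point of the rescaled spaces $L_\varepsilon$ is an $r$-plane in $X$ whose Wronskian has degree at most $\ell$. The only such plane is $\Lambda_X(\infty)$, and its Wronskian has degree exactly $\ell$. So the rescaled $L_\varepsilon$ converge to $\Lambda_X(\infty)$. For a large fixed $K$ and small $\varepsilon$, all $\ell$ zeros then lie in $|x|<K\varepsilon$.

Now compute $m(X_\varepsilon)$ relative to $L_\varepsilon$.

- The arc $|x|\ge\eta$ contributes $m(X')$, because $\Lambda_{X'}$ has no crossing with $L$ in $[-\eta,\eta]$.
- The arcs $K\varepsilon\le|x|\le\eta$ contain no crossing.
- The arc $|x|\le K\varepsilon$ contributes $h(X)$, by Lemma 2(b).

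Since $\delta_\infty$ is the same for $X_\varepsilon$ and $X'$, the lemma follows. ∎

**Lemma 4.** *Let $\lambda,\kappa$ be partitions. The problem with three real points of weights $\lambda,\varpi,\kappa+\varpi$ has a solution exactly when $\lambda-\kappa\in\{0,1\}^r$. The solution is then unique and real, with $w=1$ and*
$$m=\sigma\cdot(|\lambda|-|\kappa|),$$
*where $\sigma$ is the sign at the point of weight $\lambda$.*

*Proof.* Since $\varpi$ is minuscule,
$$V_\lambda\otimes V_\varpi=\bigoplus_{\lambda-\kappa\in\{0,1\}^r}V_{\kappa+\varpi}.\tag{9}$$
This gives everything except the value of $m$. Put $j=|\lambda|-|\kappa|$. Lemma 2(a) at the point of weight $\kappa+\varpi$ gives $|m|\le j$. At the point of weight $\lambda$ it gives $|m-\sigma r|\le r-j$. Together these force $m=\sigma j$. ∎

## 4. Proof of Theorem A

For a cluster $C$ and $\sigma=\pm1$, use the sign function that equals $\sigma$ far to the left. Define
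$$[C]^\sigma=\sum_\nu\ \sum_{X\text{ real solution of }(C;\nu)}w(X)\,t^{h(X)}\,e_\nu^\sigma,$$
in the free $\mathbb Z[t^{\pm1}]$-module on symbols $e_\nu^\sigma$.

### Step 1. Invariance

*The element $[C]^\sigma$ depends only on the weights of the pairs and the ordered list of real weights.*

The space of such clusters is connected, so it suffices to prove local constancy. Fix $C$, and choose a real linear combination of operators $B_i(x)$, with $x$ real, that separates its solutions.

Let $X$ be a real solution, and perturb $C$. The sum of the spaces $M_Y$ over the solutions $Y$ near $X$ is the range of a spectral projection of this operator. It varies continuously, so its signature remains $w(X)$. Conjugate pairs of nonreal $Y$ contribute zero to this signature. Each real $Y$ has $h(Y)=h(X)$, by continuity of $\omega$ and $\Lambda$. Solutions near a nonreal solution are nonreal. This proves the claim.

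### Step 2. An associative product

Let $[\lambda,\mu]^\sigma$ denote the value on two real points of weights $\lambda,\mu$, in this order. Define
$$e_\lambda^\sigma\,e_\mu^{\sigma'}=[\lambda,\mu]^\sigma,$$
where $\sigma'$ is the sign between the points, and extend bilinearly. Only products with matching signs will occur.

If $C_1C_2$ is obtained by placing $C_1$ to the left of $C_2$, then
$$[C_1C_2]^\sigma=[C_1]^\sigma[C_2]^{\sigma'}.\tag{10}$$
To see this, shrink first $C_1$ and then $C_2$ to a point, and apply Lemmas 1 and 3. Step 1 and (G2) let us assume the required simple spectra, because conjugation-invariant configurations of a given type are Zariski dense.

A single real point has $[\lambda]^\sigma=e_\lambda^\sigma$, by Lemma 2(a). Applying (10) to three points in both ways shows that the product is associative.

### Step 3. Multiplication by the spin weight

Put $s^\sigma=e_\varpi^\sigma$. For a partition $\lambda$, Lemma 4 gives
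$$e_\lambda^\sigma s^\sigma=\sum_\kappa t^{\sigma(|\lambda|-|\kappa|)}e^\sigma_{\kappa+\varpi},\qquad s^\sigma e_\lambda^{-\sigma}=\sum_\kappa t^{-\sigma(|\lambda|-|\kappa|)}e^\sigma_{\kappa+\varpi},\tag{11}$$
summed over $\lambda-\kappa\in\{0,1\}^r$. With the partition placed at $\infty$, it gives
$$s^\sigma s^{-\sigma}=\sum_{j=0}^rt^{\sigma(j-r)}e^\sigma_{(1^j)}.\tag{12}$$

Let $\mathcal S$ be the character ring of $USp(2r)$. Let $\mathcal A^\sigma$ be the algebra spanned by the $e_\lambda^\sigma$ with $\lambda$ a partition. The $P_\lambda(t^\sigma)$ are unitriangular combinations of the $\mathrm{sp}_\kappa$ over $\mathbb Z[t^\sigma]$. Hence there is a linear isomorphism
$$\iota_\sigma:\mathcal S[t^{\pm1}]\to\mathcal A^\sigma,\qquad \iota_\sigma\big(P_\lambda(t^\sigma)\big)=e_\lambda^\sigma.$$
It maps $\mathcal S[t^\sigma]$ onto the $\mathbb Z[t^\sigma]$-span $\mathcal A^\sigma_0$ of these basis elements. Equations (11) become
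$$\iota_\sigma(\mathrm{sp}_\kappa)\,s^\sigma=e^\sigma_{\kappa+\varpi}=s^\sigma\,\iota_{-\sigma}(\mathrm{sp}_\kappa).\tag{13}$$

Decomposing the exterior powers of the standard representation of $USp(2r)$ gives
$$E=\sum_{i=0}^r\mathrm{sp}_{(1^i)}\,(t^{i-r}+t^{i-r+2}+\dots+t^{r-i})=\sum_{j=0}^rt^{j-r}P_{(1^j)}(t).$$
Since $E$ is invariant under $t\mapsto t^{-1}$, equation (12) says
$$s^\sigma s^{-\sigma}=\iota_\sigma(E).\tag{14}$$

Finally, Weyl's character formula gives $\chi_{\kappa+\varpi}=\chi_\varpi\,\mathrm{sp}_\kappa$. With (9), this gives
$$P_\lambda(1)=\chi_\lambda.\tag{15}$$

### Step 4. Rigidity

*The maps $\iota_\sigma$ are ring homomorphisms. If $C_0$ consists only of conjugate pairs, then $[C_0]^\sigma=\iota_\sigma(Z)$.*

Suppose that $a^+\in\mathcal A_0^+$ and $a^-\in\mathcal A_0^-$ satisfy
$$a^+s^+=s^+a^-.\tag{16}$$
By (13), $\iota_+^{-1}(a^+)=\iota_-^{-1}(a^-)$. This element lies in $\mathcal S[t]\cap\mathcal S[t^{-1}]=\mathcal S$. It is therefore independent of $t$, and can be computed at $t=1$.

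First take $a^\sigma=\iota_\sigma(f)\iota_\sigma(g)$ with $f,g\in\mathcal S$. Lemma 2(c) shows that $\mathcal A_0^\sigma$ is closed under products, so $a^\sigma\in\mathcal A_0^\sigma$. Associativity and (13) give (16). At $t=1$, (3) and (15) identify the product with multiplication of characters. Thus $a^\sigma=\iota_\sigma(fg)$.

Next take $a^\sigma=[C_0]^\sigma$. It lies in $\mathcal A_0^\sigma$ by Lemma 2(c). Conjugate pairs can be moved past a real point of weight $\varpi$, so Step 1 and (10) give (16). The value at $t=1$ is $Z$, by (3) and (15). This proves the claim.

### Step 5. The formula

Let $C$ be the cluster of Theorem A. Move its pairs to the left and apply (10). Then use (13) to move all factors $s^\pm$ to the right, and combine them by (14). This gives
$$[C]^+=\iota_+(Z)\,e_{\mu^1}^{\sigma_1}\cdots e_{\mu^n}^{\sigma_n}=\iota_+\big(ZF_1\cdots F_nE^k\big).\tag{17}$$

By (2) and orthogonality of characters,
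$$\int P_\lambda(t)E^{-1}=t^{r+|\lambda|}\sum_{j\ge0:\ \lambda-(j)\in\{0,1\}^r}(-1)^j=t^r\delta_{\lambda,0}.$$
Indeed, for $\lambda\ne0$ the sum is either empty or runs over $j=\lambda_1-1,\lambda_1$. So the coefficient of $e_0^+$ in $\iota_+(f)$ is $t^{-r}\int fE^{-1}$.

For the problem $(C;0)$ we have $m=h+r$. Taking the coefficient of $e_0^+$ in (17) therefore yields
$$\sum_{X\text{ real}}w(X)\,t^{m(X)}=Q(t).$$
Theorem A follows from $|w(X)|\le\dim M_X$ and (3). ∎

## 5. Proof of Theorem B

Here $N$ is arbitrary. We use two further published results. The *reversal* is the cactus group element that reverses all tensor factors. We write $\operatorname{ht}$ for the sum of the coefficients in the basis of simple roots.

**(H)** The monodromy action of the cactus group on Gaudin eigenlines over real configurations agrees with its action, by crystal commutors, on the components of highest weight $\nu$ in the tensor product of crystals [HKRW, Theorem 1.4]. At a configuration symmetric under $x\mapsto-x$, the reversal is represented by the constant path and the permutation of tensor factors.

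**(K)** Drinfeld's unitarized commutor for $U_v(\mathfrak g)$ preserves crystal lattices. On a component of highest weight $\nu$ in the crystal of $V_\lambda\otimes V_\mu$, it induces $(-1)^{\operatorname{ht}(\lambda+\mu-\nu)}$ times the crystal commutor [KT, §9].

The next argument combines the symmetric configurations used by Purbhoo [P] with a trace argument in the style of Stembridge [St].

**Lemma 5.** *Let $C$ consist of the point $0$ and conjugate pairs on the imaginary axis. For each $\nu$, the problem $(C;\nu)$ has simple spectrum, and all its real solutions have the same sign $w$.*

*Proof.* Order the tensor factors along the imaginary axis, so that $\tau$ reverses them. By homogeneity, the Gaudin algebra is unchanged when $C$ is rotated onto the real axis. By (G2) and (G3), its spectrum is simple and its eigenlines are orthogonal for $(\cdot|\cdot)$.

We have $\tau B_i(x)\tau=(-1)^iB_i(-x)$, so $\tau$ permutes the eigenlines. An eigenline is nonisotropic for $\langle\cdot,\cdot\rangle$ exactly when $\tau$ fixes it. By (H), the number $R_\nu$ of real solutions is therefore the number of crystal components of highest weight $\nu$ fixed by the reversal. Such a component is fixed pointwise.

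Now consider the reversal built from Drinfeld's commutor. It is an involution and specializes to $\tau$ at $v=1$. Its trace on each weight space is an integer, so this trace can also be computed in the crystal limit.

Write the reversal as a composite of commutors, adding one factor at a time. The signs in (K) telescope to
$$\epsilon_\nu=(-1)^{\operatorname{ht}(\sum_C\lambda^s-\nu)}.$$
Comparing traces on all weight spaces gives
$$\sum_\nu\operatorname{tr}_{M(C;\nu)}(\tau)\,\chi_\nu=\sum_\nu\epsilon_\nu R_\nu\,\chi_\nu.$$
By (3), $\sum w(X)=\epsilon_\nu R_\nu$. So each of the $R_\nu$ signs equals $\epsilon_\nu$. ∎

*Proof of (a).* If at most two points are real, put them at $0$ and $\infty$, using weight $0$ if necessary. Lemma 5 and (3) give a configuration with $R=|q|$.

Now suppose that a real weight has all Dynkin labels odd. It equals $\rho+2\kappa$, where $\rho$ is the sum of the fundamental weights and $\kappa$ is dominant. Let $C$ consist of this point at $0$ and all the pairs, placed on the imaginary axis.

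Weyl's formula gives $\chi_{\rho+2\gamma}(u)=\chi_\rho(u)\chi_\gamma(u^2)$ for every dominant $\gamma$. Hence $Z\chi_{\rho+2\kappa}$ is a nonnegative combination of irreducible characters. By (3) and Lemma 5, every real solution of every problem $(C;\mu)$ has $w=1$.

Insert a small copy of $C$ among the other real points, in the prescribed cyclic position. The outer problems are totally real, so their solutions are simple and real, with $w=1$. By Lemma 1, all real solutions of the resulting problem are simple and have $w=1$. Thus $R=q$.

In both cases (1) gives the matching lower bound. ∎

*Proof of (b).* Let the real weights be $\mu,\varpi,\theta+\varpi$, with $\mu$ rectangular. Then
$$Q(t)=\sum_{\mu-\kappa\in\{0,1\}^r}n_\kappa\,t^{\pm(|\mu|-|\kappa|)},\qquad n_\kappa=\int Z\,\mathrm{sp}_\kappa\,\mathrm{sp}_\theta,$$
with the same sign in every exponent. Since $\mu$ is rectangular, these $\kappa$ have distinct sizes. Hence $\|Q\|=\sum|n_\kappa|$.

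Put $\theta+\varpi$ at $\infty$, put the pairs on the imaginary axis, and let the other two real points approach $0$. By (9), the inner problem has one real solution for each weight $\kappa+\varpi$ above.

The identity $\chi_{\kappa+\varpi}=\chi_\varpi\mathrm{sp}_\kappa$ shows that $n_\kappa$ is the coefficient of $\chi_{\theta+\varpi}$ in $Z\chi_{\kappa+\varpi}$. By (3) and Lemma 5, the corresponding outer problem has exactly $|n_\kappa|$ real solutions. Lemma 1 gives a configuration with $R=\sum|n_\kappa|$, and Theorem A shows that this is the minimum. ∎

## 6. Proof of Corollary C

Put $y_i=u_i+u_i^{-1}$. A pair of weight $\varpi$ contributes the factor $y_1\cdots y_r$ to $Z$. Let $U_j(y)$ be the character of the $(j+1)$-dimensional representation of $SU(2)$, so that $y^n=\sum_j\beta(n,j)U_j(y)$. In parts 1 and 2, Theorem B(b) gives $R_{\min}=\|Q\|$.

**1.** Setting $t=\sqrt{-1}$ in the expansion of $E$ in Step 3 gives $Z=\sum_i(-1)^i\mathrm{sp}_{(1^{r-2i})}$. Hence
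$$Q=\int Z\,P_{(1^r)}(t)=\sum_{i=0}^{\lfloor r/2\rfloor}(-t^2)^i.$$
For $r=2$, this replaces the entry $0$ in the row $(0,2),(0,1)^{\otimes4}$ of [L, Table 1] by the exact minimum $2$.

**2.** Here $Z=(y_1y_2)^c$ and $\mathrm{sp}_\kappa=\det\big(U_{\kappa_j+2-j}(y_i)\big)/(y_1-y_2)$. Expanding $(y_1-y_2)Z$ gives
$$\int Z\,\mathrm{sp}_\kappa=\beta(c+1,\kappa_1+1)\beta(c,\kappa_2)-\beta(c,\kappa_1+1)\beta(c+1,\kappa_2).$$
Since $c\equiv a\pmod2$, summing over the three terms of $P_{(a-1,a-1)}$ yields
$$Q=\beta(c+1,a-1)\big(\beta(c,a-2)\,t^2-\beta(c,a)\big).$$
For $c=a^2-2$,
$$\frac{\beta(c,a-2)}{\beta(c,a)}=\frac{(a-1)(c+a+2)}{(a+1)(c-a+2)}=1.$$
So $Q(1)=0$, and $\|Q\|$ is as stated. Since $a\sim\sqrt c$, Stirling's formula shows that both $\beta$-factors have order $2^c/c$.

**3.** Here $r=1$, $k=0$, and each of the four factors $F_j$ equals $y+t$. Also
$$Z=U_4U_5=U_1+U_3+U_5+U_7+U_9.$$
Use $yU_j=U_{j+1}+U_{j-1}$ and $\int U_jE^{-1}=t(-t)^j$ for $j\ge0$, with $U_{-1}=0$. For $j=1,3,5,7,9$, the integrals $\int U_j(y+t)^4E^{-1}$ equal $3t^2,\ 0,\ -t^2,\ -t^4,\ -t^6$. Thus
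$$Q=2t^2-t^4-t^6,$$
so $q=0$ and $R\ge4$. ∎
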